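\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Np}{\mathrm{N}\mathfrak{p}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\h}{\hat{h}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\covol}{covol}

\begin{document}
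\title{Nearly primitive divisors of sequences associated to\\ independent points on elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ be a point of infinite order on an elliptic curve over a number field, let $Q$ be any other point, and let $B_n$ be the denominator of $x(nP+Q)$. Primitive divisor theorems for $B_n$ are known when $P$ and $Q$ are dependent. We treat independent points, with no unproved hypothesis. Every large term $B_n$ has a prime divisor that divides no other term within distance $n^{2/3-\varepsilon}$, and for almost all $n$ the distance can be raised to $n^{6/7-\varepsilon}$. A primitive divisor corresponds to distance $2n-1$, which we do not reach. We also prove that the denominator of every rational point $R$ of large height has a prime divisor of norm at least $\h(R)^{1/3-\varepsilon}$, whatever the rank of the curve. With complex multiplication over the base field, the exponent is $1/2-\varepsilon$.
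\end{abstract}

\section{Introduction}
Fix a number field $K$ and an elliptic curve $E$ given by a Weierstrass equation over $\OO_K$. For $R\in E(K)\setminus\{O\}$, we write $B(R)$ for the denominator ideal of $x(R)$, and we set $B(O)=0$. Let $\OO$ be a subring of $\End(E)$ whose elements are defined over $K$, and let $\delta\in\{1,2\}$ be its rank over $\Z$. For $\alpha\in\OO$, put $|\alpha|=(\deg\alpha)^{1/2}$. Two points $P,Q\in E(K)$, with $P$ of infinite order, give the sequence
\[
B_\alpha=B(\alpha P+Q),\qquad \alpha\in\OO .
\]
\begin{definition}
A prime divisor of $B_\alpha$ is \textbf{primitive} if it divides no non-zero $B_\beta$ with $|\beta|<|\alpha|$.
\end{definition}
The case $Q=O$ was settled by Silverman over $\Q$, by Cheon and Hahn over number fields, and by Streng for rings $\OO$ larger than $\Z$.
\begin{theorem}[\cite{silverman,ChHa,streng}]
If $Q=O$, then only finitely many $B_\alpha$ lack a primitive divisor.
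\end{theorem}
For general $Q$, Everest and Shparlinski \cite{ES} proved that the first $M$ terms have $\gg M$ prime divisors altogether. Verzobio obtained primitive divisors for torsion points $Q$ of prime order in \cite{V1}, and then for dependent points.
\begin{theorem}[Verzobio, \cite{V2}]
Assume that $\OO$ is a Dedekind domain and that $fP=gQ$ for some $f,g\in\OO$ with $g\ne0$. Then only finitely many $B_\alpha$ lack a primitive divisor.
\end{theorem}
Independent points are the case left open in \cite{V2}. They bring a new difficulty. For dependent points, the formal group shows that a prime divides its later terms to nearly the same power as its first one. For independent points there is no such rule: a prime that divides an early term to a small power might return to such a high power that it makes up a whole term.

In this paper we bound these powers. The following notion measures how far the bounds go towards a primitive divisor.
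\begin{definition}
Let $X\geq1$. A prime divisor of $B_\alpha$ is \textbf{$X$-primitive} if it divides no $B_\beta$ with $0<|\beta-\alpha|\leq X$.
\end{definition}
Every $2|\alpha|$-primitive divisor is primitive. If $\OO=\Z$ and the points are independent, a prime not dividing the discriminant is a primitive divisor of $B_n$ exactly when it is $(2|n|-1)$-primitive.
\begin{theorem}\label{Thm1}
Let $P\in E(K)$ have infinite order and let $Q\in E(K)$ be arbitrary. There is a constant $C$ such that, for all but finitely many $\alpha\in\OO$, the ideal $B_\alpha$ has an $X$-primitive divisor with
\[
X=\frac{|\alpha|^{2/3}}{(\log|\alpha|)^C}\quad\text{if }\OO=\Z,\qquad\qquad
X=\frac{|\alpha|^{1/2}}{(\log|\alpha|)^C}\quad\text{if }\OO\ne\Z .
\]
\end{theorem}
By treating many terms at once, we go further for almost all indices.
\begin{theorem}\label{Thm2}
Let $P,Q\in E(K)$ be linearly independent over $\Z$ and let $2/3\leq\theta<6/7$. There is a constant $C$ such that $B_n$ has an $n^\theta$-primitive divisor for all $1\le n\leq N$, with
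\[
O\left(N^{7\theta/3-1}(\log N)^C\right)=o(N)
\]
exceptions.
\end{theorem}
The estimate behind Theorem \ref{Thm1} applies to the whole Mordell--Weil group. It gives a lower bound for the largest prime in the denominator of any point.
\begin{theorem}\label{Thm3}
There is a constant $C$ such that, for all but finitely many $R\in E(K)$, the ideal $B(R)$ has a prime divisor $\p$ with
\[
\Np\geq\frac{\h(R)^{1/3}}{(\log\h(R))^C}.
\]
If $E$ has complex multiplication defined over $K$, then $1/3$ can be replaced by $1/2$.
\end{theorem}
\begin{remark}
We do not prove that all large terms have a primitive divisor for any pair of independent points. That statement would imply that $B_n$ has a prime divisor of norm $\gg n$. We obtain this consequence up to a power of $\log n$: for all large $n$ when $E$ has complex multiplication over $K$ (Theorem \ref{Thm3}), and for almost all $n$ on every curve (Corollary \ref{cor}). We use Siegel's theorem at finitely many places, so the finite exceptional sets are not given effectively.
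\end{remark}
\begin{remark}
The earlier work closest to Theorems \ref{Thm1} and \ref{Thm3} is that on linear forms in $p$-adic elliptic logarithms, by Bertrand \cite{bertrand}, by R\'emond and Urfels \cite{RU}, and by Hirata-Kohno, whose estimate is applied to $S$-integral points by Bosser and Surroca \cite{BS}. Such estimates lead to a prime divisor as large as some power of $\h(R)$. In the versions known to us, the exponent tends to zero as the rank grows. For comparison, Stewart's bound for binary recurrences \cite{stewart} is slightly larger than the square root of the height. Recent work of Zhang and of Pasten \cite{pasten} reduces the dependence on the prime in the multiplicative case. It uses auxiliary rational numbers in prescribed residue classes, for which we know no substitute on an elliptic curve.
\end{remark}
\begin{remark}
We use an interpolation determinant in the sense of Laurent \cite{laurent}. Filtering its rows, so that the chart may depend on the place, is a device of Bost's slope method \cite{bost}. Bounds governed by the size of a reduced subgroup, and bounds for several primes together, appear for two multiplicative logarithms in \cite{BL} and \cite{bugeaud}. A single determinant serving many primes is used for Fermat quotients by Jaswal \cite{jaswal}, after Matsusaka and Bachmann. Lemma \ref{cluster} is in the spirit of Mumford's gap principle \cite{mumford}. The grouping of different terms in Section \ref{many} is, to our knowledge, new.
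\end{remark}
Section \ref{prel} collects the facts that we quote, and Section \ref{structure} outlines the argument. The determinant is constructed in Section \ref{secdet}. Section \ref{one} applies it to one point, and Section \ref{proof13} deduces Theorems \ref{Thm1} and \ref{Thm3}. Section \ref{many} applies it to many terms, and Section \ref{proof2} deduces Theorem \ref{Thm2}.

\section{Preliminaries}\label{prel}
Implied constants, and the constant $C$, may depend on $E$, $K$, $\OO$, on the dimension $k$, and on the points $P,Q$ or the group $\Gamma$ when these have been fixed. The value of $C$ may change from line to line.

We embed $\OO$ in $\OO_K$ through its action on the invariant differential. Then $|\alpha|$ is the absolute value of $\alpha$ in every complex embedding. The canonical height satisfies $h(x(R))=2\h(R)+O(1)$ and $\h(\alpha R)=|\alpha|^2\h(R)$.
\begin{definition}
Let $K'$ be the smallest extension of $K$ over which all of $\End(E)$ is defined. A prime $\p$ of $K$ is \textbf{good} if it divides neither $2$, nor the discriminant of the equation, nor the discriminant of $K'$. For good $\p$, put $e_\p(R)=\frac12\ord_\p B(R)$, with $e_\p(O)=\infty$. For a set $\PP$ of good primes and $R\ne O$, put
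\[
d(R;\PP)=\sum_{\p\in\PP}e_\p(R)\log\Np .
\]
We write $d(R)$ when $\PP$ consists of all good primes.
\end{definition}
A good prime is odd and unramified. So the formal logarithm is an isomorphism from the kernel of reduction in $E(K_\p)$ onto $\p\OO_{K_\p}$, and $\ord_\p(\log R)=e_\p(R)$ on this kernel \cite[IV.6.4, VII.2.2]{AEC}. It commutes with $\OO$. Hence, for $0\neq\alpha\in\OO$,
\begin{equation}\label{formal}
e_\p(\alpha R)=e_\p(R)+\ord_\p(\alpha)\qquad\text{if }e_\p(R)>0.
\end{equation}
In particular, $e_\p(\alpha R)\geq e_\p(R)$ for every $R$.
\begin{lemma}[Siegel, {\cite[Theorem IX.3.1]{AEC}}]\label{siegel}
For $R\in E(K)$ with $\h(R)\to\infty$, we have $d(R)=([K:\Q]+o(1))\h(R)$. In particular, $d(R)\ll\h(R)$ for all non-torsion $R$.
\end{lemma}
\begin{lemma}\label{mink}
Let $M$ be a finitely generated torsion-free $\OO$-module of rank $k$, and let $q$ be a positive definite quadratic form on $M\otimes\R$. There are $\OO$-independent $m_1,\dots,m_k\in M$ with $\prod_i q(m_i)\ll\covol(M)^{2/\delta}$.
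\end{lemma}
\begin{proof}
Let $v_1,\dots,v_{\delta k}$ realize the successive minima. The span of $m_1,\dots,m_{i-1}$ over $\OO\otimes\Q$ has dimension $\delta(i-1)$ over $\Q$. So we can choose $m_i$ outside it among $v_1,\dots,v_{\delta(i-1)+1}$. Then $\prod_i q(m_i)^\delta\leq\prod_j q(v_j)$, and Minkowski's second theorem applies.
\end{proof}

Let $\partial$ be the derivation of $E$ dual to the invariant differential. There are $c_0,c_1,c_2\in\OO_K$ with $(\partial x)^2=4x^3+c_2x^2+2c_1x+c_0$. For $\xi=1/x$ this gives $(\partial\xi)^2=4\xi+c_2\xi^2+2c_1\xi^3+c_0\xi^4$. Differentiating, we find
\begin{equation}\label{charts}
(\partial\xi)^2,\ \partial^2\xi\in\OO_K[\xi]\qquad\text{for both }\xi=x\text{ and }\xi=1/x .
\end{equation}

Now let $k\geq2$ and $0\ne b\in\OO^k$, and put $|b|=\max|b_i|$. For $y\in E^k$, write $b\cdot y=\sum b_iy_i$. Let $W$ be the hyperplane $b\cdot u=0$ of the tangent space of $E^k$. After renumbering, we may suppose that $b_k\ne0$. The derivations $\DD_i=b_k\partial_i-b_i\partial_k$, for $i<k$, then form a basis of $W$.

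Given positive integers $D_1,\dots,D_k$, let $V$ be the space of polynomials over $K$ that are homogeneous of degree $D_i$ in each pair of variables $(X_i,Z_i)$. Through $x\colon E\to\mathbb P^1$, we view them as sections of a line bundle on $E^k$. For each $y\in E^k(K)$, fix homogeneous coordinates $(X_i(y):Z_i(y))$ for $x(y_i)$. A \textbf{chart} at $y$ is a choice of $L_i\in\{X_i,Z_i\}$ with $L_i(y)\neq0$ for every $i$. It defines linear forms on $V$,
\[
\phi_{y,t}(F)=\Big(\prod_iL_i(y)^{D_i}\Big)\,\DD^t\Big(F\Big/\prod_iL_i^{D_i}\Big)(y),\qquad t\in\Z_{\geq0}^{k-1}.
\]
Write $|t|=\sum t_i$. By Leibniz's rule, a change of chart adds to $\phi_{y,t}$ a linear combination of the $\phi_{y,t'}$ with $|t'|<|t|$.
\begin{definition}
We say that $F$ \textbf{vanishes to order $T$} at $y$ if $\phi_{y,t}(F)=0$ whenever $|t|<T$.
\end{definition}
For an abelian subvariety $G\subseteq E^k$, let $\deg_DG$ be its degree with respect to the divisor $\sum D_i\{y_i=O\}$, with $\deg_D\{0\}=1$. We need the following case of Philippon's zero estimate.
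\begin{lemma}[{\cite[Th\'eor\`eme 2.1]{philippon}}]\label{phil}
Let $\Sigma\subseteq E^k(K)$ be finite, with $0\in\Sigma$, and let $\tau\ge1$ be an integer. Suppose that $0\ne F\in V$ vanishes to order $k\tau+1$ at every sum of $k$ elements of $\Sigma$. Then there is an abelian subvariety $G\ne E^k$ over $\overline K$ with
\[
\tau^{\sigma}\cdot\#\big((\Sigma+G)/G\big)\cdot\deg_DG\ll D_1\cdots D_k,
\]
where $\sigma$ is the codimension of $W\cap\operatorname{Lie}G$ in $W$.
\end{lemma}

\section{Structure of the proof}\label{structure}
Take $\OO=\Z$, and ignore powers of logarithms. Let $r_\p$ be the order of $P$ modulo a good prime $\p$. Such a divisor of $B_n$ is $X$-primitive exactly when $r_\p>X$. Since $d(nP+Q)\asymp n^2$, we have to show that the primes with $r_\p\leq X$ contribute $o(n^2)$.
\begin{enumerate}
\item At all divisors of $B_n$ with $r_\p=r$, the same subgroup $\langle nP+Q,rP\rangle$ reduces to the identity. Its index in $\langle P,Q\rangle$ is at most $r$, so it has a basis whose heights have product $O(r^2)$.
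\item A determinant bounds the total contribution of these primes by that product. Summing over $r\leq X$ gives $X^3$, and so the exponent $2/3$.
\item For $n\asymp N$ and $r\asymp Z$, we sort the pairs $(n,r)$ into $O(N)$ classes according to the ratio $r/n$. Within a class, one automorphism of $E^2$ makes all the points $(nP+Q,rP)$ small.
\item One determinant can then use the primes of many pairs. Two choices of interpolation points show that, on average, a class contributes $Z^{7/3}$ instead of $Z^3$. Comparing $NX^{7/3}$ with $N^3$ gives the exponent $6/7$.
\end{enumerate}

\section{The determinant}\label{secdet}
Keep $b$, $D_i$ and $V$ as above, and put
\[
J=\dim V=\prod_i(D_i+1),\qquad H(y)=\sum_iD_i\big(\h(y_i)+1\big).
\]
Let $\A$ and $\Y$ be disjoint, finite, non-empty subsets of $E^k(K)$, and let $1\leq T'\leq T$ be integers.
\begin{definition}
For $y\in\Y$ and good $\p$, let $w_\p(y)$ be the maximum of $\min\{T,e_\p(b\cdot(y-a))\}$ over the $a\in\A$ with $a\equiv y\bmod\p$. It is $0$ if there is no such $a$. The \textbf{weight} of $y$ is $w(y)=\sum_\p w_\p(y)\log\Np$.
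\end{definition}
Different primes may use different points $a$. To bound weights from below, we will use that $\log\Np>1$, and hence
\begin{equation}\label{trunc}
\sum_{\p\in\PP}\min\{T,e_\p(R)\}\log\Np\geq\min\{T,d(R;\PP)\}.
\end{equation}
\begin{proposition}\label{det}
Put $M=\#\A\cdot(3T)^{k-1}$ and $\LL=\log(3T|b|)$. Assume that $J\geq2M$, and that no non-zero $F\in V$ vanishes to order $3T$ on $\A$ and to order $T'$ on $\Y$. Then
\[
\min_{y\in\Y}w(y)\ll\max_{y\in\Y}H(y)+T'\LL+\frac MJ\Big(\max_{a\in\A}H(a)+T\LL\Big).
\]
The implied constant depends only on $E$, $K$ and $k$.
\end{proposition}
\begin{proof}
Choose a chart at each point. List first the forms $\phi_{a,t}$ with $a\in\A$ and $|t|<3T$, and then the forms $\phi_{y,t}$ with $y\in\Y$ and $|t|<T'$. At each point, list them by increasing $|t|$. Keep a form if it is not in the span of the earlier ones. By hypothesis, we keep $J$ forms, and at most $M$ of them come from $\A$. Their values on the monomials are the rows of a matrix with determinant $\Delta\in K^*$. Adding to each row a combination of earlier forms of the list is a unipotent triangular operation, so it does not change $\Delta$. In particular, we may change charts, and we may do so differently at each place.

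At a place $\nu$, choose $L_i$ so that $|L_i(y)|_\nu=\max\{|X_i(y)|_\nu,|Z_i(y)|_\nu\}$. Divide the row of $\phi_{y,t}$ by $\prod L_i(y)^{D_i}$, and call the result the normalized row. In the product formula, the factors removed from this row contribute $[K:\Q]\sum D_ih(x(y_i))\ll H(y)$. The entries of the normalized row are
\[
g(y),\qquad g=\DD^t\big(\xi_1^{j_1}\cdots\xi_k^{j_k}\big),\quad 0\leq j_i\leq D_i,
\]
where $\xi_i$ is $x$ or $1/x$ on the $i$-th factor, and $|\xi_i(y)|_\nu\leq1$. At a finite place they are integral, by \eqref{charts}. At an infinite place, compactness gives $|\xi_i|\leq2$ on a disc of fixed radius around $y_i$. By Cauchy's inequality, the Euclidean norm of the normalized row is then at most $\exp O(\sum D_i+|t|\LL)$.

Now take a row $\phi_{y,t}$ with $y\in\Y$, and a good prime with $w'=w_\p(y)-\ord_\p(b_k)>0$. We claim that the normalized row is congruent modulo $\p^{w'}$ to a $K_\p$-linear combination of the forms at $\A$. Let $a$ attain the maximum that defines $w_\p(y)$. Put $u=\log(y-a)$, taken coordinatewise, and
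\[
u'=u-\big(0,\dots,0,(b\cdot u)/b_k\big).
\]
Then $b\cdot u'=0$, $u'\equiv0\bmod\p$, and $u'\equiv u\bmod\p^{w'}$.

Each $g$ as above is integral, with all its derivatives, on the residue class of $y$. For $z$ in this class and $v\equiv0\bmod\p$, Taylor's formula reads
\[
g(z+\exp v)=\sum_{j\geq0}\frac{\partial_v^jg(z)}{j!},\qquad \partial_v=\sum_i v_i\partial_i .
\]
The term of index $j\geq1$ has valuation at least $j\min_i\ord_\p(v_i)-(j-1)/2$. We use the formula with $v=u-u'$ and with $v=u'$. Since $w'\leq T$, we get
\[
g(y)\equiv g(a+\exp u')\equiv\sum_{j\leq2T}\frac{\partial_{u'}^jg(a)}{j!}\pmod{\p^{w'}}.
\]
The derivation $\partial_{u'}$ is a linear combination of the $\DD_i$, and $|t|+2T<3T$. So the last sum is a combination of the listed forms at $a$, with coefficients that do not depend on the monomial. This proves the claim.

Subtracting these combinations does not change $\Delta$. Hadamard's inequality and the product formula therefore give
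\[
\sum_{\text{rows from }\Y}\big(w(y)-\log|\mathrm N_{K/\Q}b_k|\big)\ll\sum_{\text{all rows}}\big(H(y)+|t|\LL\big).
\]
We divide by the number of rows from $\Y$, which is at least $J/2$.
\end{proof}

\section{Study of one point}\label{one}
\begin{proposition}\label{linform}
Assume that $\OO=\End(E)$ is defined over $K$. Let $P_1,\dots,P_k\in E(K)$ be independent over $\OO$, and let $\PP$ be the set of good primes at which they all reduce to $O$. Put $h_i=\lceil\h(P_i)\rceil$ and $\Omega=h_1\cdots h_k$. For $0\ne b\in\OO^k$ and $R=\sum b_iP_i$, we have
\[
d(R;\PP)\ll\Omega\,\big(\log(3\Omega|b|)\big)^C.
\]
The constants depend only on $E$, $K$ and $k$.
\end{proposition}
\begin{proof}
We use induction on $k$. The case $k=1$ follows from \eqref{formal} and Lemma \ref{siegel}. For $k\geq2$, put $\ell=\lceil C_0\log(3\Omega|b|)\rceil$, where $C_0$ is a sufficiently large constant, and
\[
S=\ell^{2k+1},\quad\Theta=\ell S^2,\quad U=\ell^2\Theta^{k-1}\Omega,\quad T=\Theta U,\quad T'=T/\ell^2,\quad D_i=U/h_i .
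\]
These are integers, with $T'\geq U$ and $D_1\cdots D_k=\ell^2T^{k-1}$. Let $z=(P_1,\dots,P_k)$, and take $\A=\{0\}$ and $\Y=\{sz:1\leq s\leq kS\}$. Then $\LL\ll\ell$ and $M/J\ll\ell^{-2}$, and $H\ll US^2=T/\ell$ on $\A\cup\Y$. None of these implied constants depends on $C_0$. By \eqref{formal} and \eqref{trunc}, every point of $\Y$ has weight at least $\min\{T,d(R;\PP)\}$.

If Proposition \ref{det} applies, it gives $\min\{T,d(R;\PP)\}\ll T/\ell$. As $C_0$ is large, we get $d(R;\PP)<T$, which is the required bound.

Otherwise, some $F\neq0$ vanishes to order $T'$ at $sz$ for $0\leq s\leq kS$. Apply Lemma \ref{phil} with $\Sigma=\{0,z,\dots,Sz\}$ and $\tau=\lfloor(T'-1)/k\rfloor$. Every proper abelian subvariety of $E^k$ is killed by a non-zero $\OO$-linear form. So the points of $\Sigma$ are distinct modulo $G$, and
\begin{equation}\label{obstr}
T'^{\,\sigma}S\deg_DG\ll D_1\cdots D_k .
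\end{equation}
Let $g=\dim G$. The degree $\deg_DG$ is a non-zero multilinear form of degree $g$ in the $D_i$, with non-negative integer coefficients. It is therefore at least the product of some $g$ of them. If $\operatorname{Lie}G\not\subseteq W$, then $\sigma=k-g$ and \eqref{obstr} gives $T'^{\,k-g}S\ll U^{k-g}$, which is false. Hence $\operatorname{Lie}G\subseteq W$ and $\sigma=k-1-g$. Now \eqref{obstr} gives $\deg_DG\ll T'^{\,g}/\ell$. In particular, $g\geq1$.

Embed $\overline K$ in $\C$ and write $E(\C)=\C/\Pi$. Up to a constant factor, $\deg_DG$ is the covolume of the period lattice of $G$ for the form $\sum D_i|u_i|^2$. By Minkowski's theorem, there is $0\ne\omega\in\Pi^k$ with $b\cdot\omega=0$ and $\sum D_i|\omega_i|^2\ll T'$. This gives a vector $0\neq c\in\OO^k$ with
\[
b\cdot c=0,\qquad\sum_i|c_i|^2/h_i\ll T'/U\leq\Theta .
\]
Indeed, if $\delta=2$, a fixed non-zero complex multiple of $\Pi$ lies in $\OO$, and we rescale $\omega$. If $\delta=1$, we write $\omega$ in a basis of $\Pi$ and take a non-zero one of the two vectors of coordinates.

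Let $M_c=\{m\in\OO^k:m\cdot c=0\}$, with the form $q(m)=\sum h_i|m_i|^2$. For $m\in\OO^k\setminus M_c$ we have $|m\cdot c|\geq1$. By Cauchy--Schwarz, such an $m$ is at distance $\gg\Theta^{-1/2}$ from $M_c\otimes\R$. So the lattice $\OO^k/M_c$, of rank $\delta$ over $\Z$, has covolume $\gg\Theta^{-\delta/2}$. Since $\covol(\OO^k)\ll\Omega^{\delta/2}$, we get $\covol(M_c)\ll(\Omega\Theta)^{\delta/2}$. Lemma \ref{mink} provides independent $m_1,\dots,m_{k-1}\in M_c$ with $\prod q(m_j)\ll\Omega\Theta$, and each $q(m_j)$ is at least $1$.

The points $P'_j=m_j\cdot z$ are independent, and they reduce to $O$ at the primes of $\PP$. Moreover $\h(P'_j)\leq k\,q(m_j)$, so their product of rounded heights is $\ll\Omega\Theta$. As $b\in M_c$, Cramer's rule gives $\gamma b=\sum b'_jm_j$ with $0\ne\gamma\in\OO$, $b'\in\OO^{k-1}$ and $\log|b'|\ll\ell$. Thus $\gamma R=\sum b'_jP'_j$. The induction hypothesis gives $d(R;\PP)\leq d(\gamma R;\PP)\ll\Omega\Theta\ell^C$.
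\end{proof}
We return to an arbitrary ring $\OO$ as in the introduction. In the next statement, the exponent of the index does not depend on the rank of $\Gamma$.
\begin{proposition}\label{index}
Fix an $\OO$-submodule $\Gamma\subseteq E(K)$. Let $\Lambda\subseteq\Gamma$ be a submodule of finite index $I$, and let $\PP$ be a set of good primes at which all of $\Lambda$ reduces to $O$. For every non-torsion $R\in\Gamma$,
\[
d(R;\PP)\ll I^{2/\delta}\big(\log(I+\h(R)+2)\big)^C .
\]
\end{proposition}
\begin{proof}
Suppose first that $\OO=\End(E)$, and let $k$ be the rank of $\Gamma$ over $\OO$. Modulo torsion, $\Lambda$ has covolume $\ll I$ for the form $\h$. By Lemma \ref{mink}, it contains independent points $P_1,\dots,P_k$ with $\prod\h(P_i)\ll I^{2/\delta}$. Non-torsion points of $E(K)$ have height $\gg1$, so $\Omega\ll I^{2/\delta}$. A fixed multiple of $\Gamma$ lies in a fixed free submodule of rank $k$. Using coordinates there, Cramer's rule gives $\gamma R=\sum b_iP_i$ with $\gamma\ne0$ and $\log|b|\ll\log(I+\h(R)+2)$. We apply Proposition \ref{linform} to $\gamma R$.

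If $\OO\neq\End(E)$, write $\End(E)=\Z+\Z\tau$. We pass to $K'$, which multiplies $d(R;\PP)$ by $[K':K]$. We then apply the first case to $\Gamma'=\Gamma+\tau\Gamma$ and $\Lambda'=\Lambda+\tau\Lambda$. The resulting power of $[\Gamma':\Lambda']$ is the first. This index is at most $I^2$ if $\delta=1$, and at most $[\Gamma':\Gamma]\,I\ll I$ if $\delta=2$.
\end{proof}

\section{Proofs of Theorems \ref{Thm1} and \ref{Thm3}}\label{proof13}
\begin{lemma}\label{small}
Let $|\alpha|$ be large and $1\leq X\leq|\alpha|$. The good prime divisors of $B_\alpha$ that are not $X$-primitive contribute $O(X^{2+\delta}(\log|\alpha|)^C)$ to $d(\alpha P+Q)$.
\end{lemma}
\begin{proof}
Let $\Gamma=\OO P+\OO Q$ and $0<|\gamma|\leq X$. At each good prime that divides both $B_\alpha$ and $B_{\alpha-\gamma}$, the module $\Lambda=\OO\gamma P+\OO(\alpha P+Q)$ reduces to $O$. The quotient $\Gamma/\Lambda$ is generated by $P$ and killed by $\gamma$, so it has at most $|\gamma|^\delta$ elements. By Proposition \ref{index}, these primes contribute
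\begin{equation}\label{single}
O\big(|\gamma|^2(\log|\alpha|)^C\big).
\end{equation}
There are $O(X^\delta)$ values of $\gamma$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{Thm1}]
By Lemma \ref{siegel}, we have $d(\alpha P+Q)\gg|\alpha|^2$ for large $|\alpha|$. Take $X=|\alpha|^{2/(2+\delta)}(\log|\alpha|)^{-C}$, where $C\geq1$ is the constant of Lemma \ref{small}. The bound of that lemma is then $o(|\alpha|^2)$, so some good prime divisor of $B_\alpha$ is $X$-primitive.
\end{proof}
\begin{proof}[Proof of Theorem \ref{Thm3}]
Let $\OO$ be the ring of all endomorphisms defined over $K$, and let $\Gamma=E(K)$. The kernel of reduction at a good prime has index $O(\Np)$. Suppose that every prime divisor of $B(R)$ has norm at most $Y\leq\h(R)$. There are $O(Y)$ such primes. For large $\h(R)$, Lemma \ref{siegel} and Proposition \ref{index} give
\[
\h(R)\ll d(R)\ll Y^{1+2/\delta}(\log\h(R))^C .
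\]
The exponent of $Y$ is $3$ if $\delta=1$, and $2$ if $\delta=2$.
\end{proof}

\section{Study of many terms}\label{many}
From now on $\OO=\Z$, and $P,Q$ are linearly independent. Let $N$ be a large integer and put $\ell=\log N$. Let $\PP(n,r)$ be the set of good prime divisors of $B_n$ with $r_\p=r$, and put $d(n,r)=d(nP+Q;\PP(n,r))$. This section proves the following estimate.
\begin{proposition}\label{average}
If $N^{1/2}\leq Z\leq N^{6/7}$, then
\[
\sum_{N<n\leq2N}\ \sum_{Z<r\leq2Z}d(n,r)\ll NZ^{7/3}\ell^C .
\]
\end{proposition}
For each single pair in this range, \eqref{single} gives
\begin{equation}\label{each}
d(n,r)\ll Z^2\ell^C .
\end{equation}

\subsection{A zero estimate on $E^2$}
Our interpolation points will not always form a sumset, so we need a replacement for Lemma \ref{phil}.
\begin{lemma}\label{zero}
Let $k=2$, let $b\in\Z^2$ have coprime coordinates, and put $\kappa=\min_{b_i\ne0}2D_i/b_i^2$. Let $\Y\subseteq E^2(K)$ be a finite set on which $y\mapsto b\cdot y$ is injective. Assume that
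\[
\#\Y\geq2\kappa,\qquad T'\geq4(D_1+D_2),\qquad T'\,\#\Y>32D_1D_2 .
\]
Then no non-zero $F\in V$ vanishes to order $T'$ on $\Y$.
\end{lemma}
\begin{proof}
Suppose that $F$ does, and let $\sum m_jC_j$ be its divisor, with the $C_j$ irreducible. This divisor is equivalent to $2D_1\{y_1=O\}+2D_2\{y_2=O\}$. Curves on an abelian surface have non-negative intersection numbers. Intersecting the divisor with itself, and with the ample divisor $\{y_1=O\}+\{y_2=O\}$, we get
\[
\sum m_j(C_j\cdot C_j)\leq8D_1D_2,\qquad\sum m_j\leq2D_1+2D_2 .
\]
The fibres of $y\mapsto b\cdot y$ are irreducible. Their intersection numbers with $\{y_2=O\}$ and $\{y_1=O\}$ are $b_1^2$ and $b_2^2$. So at most $\kappa$ of the $C_j$ are fibres. The points of $\Y$ outside these fibres form a set $\Y'$ with $\#\Y'\geq\#\Y/2$.

Let $C_j$ be a component that is not a fibre, and let $f$ be a local equation for it. The functions $\DD_1f$ glue to a section of the restriction to $C_j$ of the line bundle of $C_j$. This section is not zero, since otherwise $b\cdot y$ would be constant on $C_j$. So its zero scheme has length $C_j\cdot C_j$. Let $i_j(y)$ be the order at $y$ of $f$ restricted to the fibre through $y$. The restriction of $\DD_1f$ has order at least $i_j(y)-1$, so the zero scheme has length at least $i_j(y)-1$ at $y$. It follows that
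\[
T'\,\#\Y'\leq\sum_jm_j\sum_{y\in\Y'}i_j(y)\leq8D_1D_2+(2D_1+2D_2)\,\#\Y' .
\]
Hence $T'\,\#\Y\leq32D_1D_2$, a contradiction.
\end{proof}

\subsection{The classes}
To each pair $(n,r)$ of Proposition \ref{average}, attach a multiple $\lambda$ of $Z/N^2$ nearest to $r/n$. Then
\[
|r-\lambda n|\leq Z/N,\qquad Z/(3N)\leq\lambda\leq2Z/N .
\]
The pairs with the same $\lambda$ form a \textbf{class}, and there are at most $2N$ classes. Two pairs $(n,r)$ and $(n',r)$ of one class satisfy $|n-n'|\leq6<r$. So the sets $\PP(n,r)$ of the pairs in a class are pairwise disjoint.

Fix a non-empty class, and consider the quadratic form
\[
q_\lambda(s,t)=\frac{s^2}{N^2}+\frac{N^2}{Z^2}(t-\lambda s)^2 .
\]
The lattice $\Z^2$ has covolume $1/Z$. The form is at most $5$ at $(1,0)$ and at every pair of the class, so both successive minima of $q_\lambda$ are at most $5$. Take a reduced basis $g_1,g_2$ of $\Z^2$ with $q_\lambda(g_1)\geq q_\lambda(g_2)$, and put $h_i=10/q_\lambda(g_i)$. Then
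\[
2\leq h_1\leq h_2,\qquad h_1h_2\asymp Z^2 .
\]
For $t\geq1$, let $\mathcal R(t)=\{a\in\Z^2:|a_i|\leq t\sqrt{h_i}\}$. It has $\asymp t^2Z$ elements. Let $\UU$ be the set of coordinate vectors of the pairs of the class in the basis $g_1,g_2$, and let $v$ be the coordinate vector of $(1,0)$. A reduced basis satisfies $q_\lambda(a_1g_1+a_2g_2)\geq\frac12\sum a_i^2q_\lambda(g_i)$. So $\UU$ and $v$ lie in $\mathcal R(1)$.

If $u\in\UU$ corresponds to $(n,r)$, we put $d_u=d(n,r)$ and
\[
z_u=uP+vQ=(u_1P+v_1Q,\ u_2P+v_2Q)\in E^2(K).
\]
Let $b_i$ be the first coordinate of $g_i$. These two integers are coprime, $|b|\leq3N$, and $b\cdot v=1$. The point $z_u$ is the image of $(nP+Q,rP)$ under a matrix of $\mathrm{GL}_2(\Z)$. Therefore
\begin{equation}\label{link}
b\cdot z_u=nP+Q,\qquad z_u\equiv0\bmod\p\quad\text{for all }\p\in\PP(n,r).
\end{equation}
The vector $b$ is the same for the whole class.

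We will take $D_i=\lfloor U/h_i\rfloor$ for a parameter $U\geq h_2$. From $b\cdot u=n>N$ we get $\max_i b_i^2h_i\geq N^2/4$. Hence
\begin{equation}\label{sizes}
J\asymp D_1D_2\asymp U^2/Z^2,\qquad D_1+D_2\leq2U/h_1,\qquad\kappa\leq8U/N^2,
\end{equation}
with absolute implied constants. If $0\neq a\in\Z^2$ and $b\cdot a=0$, then $q_\lambda(a_1g_1+a_2g_2)\geq N^2/Z^2\geq N^{2/7}$. So, for fixed $t$ and large $N$, the map $a\mapsto b\cdot a$ is injective on $\mathcal R(t)$. Finally, put
\[
Y=\min\{h_1,Z^{2/3}\}.
\]

\subsection{Two bounds for a class}
The first bound controls the sum of the smaller values $d_u$. Each interpolation point uses the primes of every pair in the class.
\begin{lemma}\label{box}
There is an integer $T_0\geq Z^3/Y^2$ such that $\sum_{u\in\UU}\min\{d_u,T_0\}\ll\ell Z^3/Y$.
\end{lemma}
\begin{proof}
Let $S$ be a large absolute integer constant, and take $T=T'=T_0=\lceil S^4Z^3/Y^2\rceil$. Put
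\[
\A=\{aP:a\in\mathcal R(2S)\},\qquad\Y=\{aP+svQ:a\in\mathcal R(S),\ 1\leq s\leq S\}.
\]
We have $b\cdot(aP+svQ)=(b\cdot a)P+sQ$. So the two sets are disjoint, and $y\mapsto b\cdot y$ is injective on $\Y$. Their sizes are $\#\A\asymp S^2Z$ and $\#\Y\asymp S^3Z$.

Take $U=C_1SZ^{3/2}T^{1/2}$, where the absolute constant $C_1$, independent of $S$, is large enough to give $J\geq6T\,\#\A$. Then $U\asymp S^3Z^3/Y$, so $U\geq h_2$ for large $N$. By \eqref{sizes},
\[
\kappa\ll(Z/N)^2\,\#\Y,\qquad D_1+D_2\ll T/S,\qquad D_1D_2\ll T\,\#\Y/S,
\]
with absolute constants. For large $S$ and $N$, Lemma \ref{zero} shows that Proposition \ref{det} applies.

Let $y=aP+svQ\in\Y$. For every $u\in\UU$, the point $y-sz_u=(a-su)P$ lies in $\A$. Using \eqref{formal}, \eqref{trunc}, \eqref{link} and the disjointness of the sets $\PP(n,r)$, we get $w(y)\geq\sum_u\min\{d_u,T\}$. With $S$ now fixed, we have $H\ll U$ on $\A\cup\Y$ and $\LL\ll\ell$. So this sum is $\ll U+T\ell\ll\ell Z^3/Y$.
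\end{proof}
The second bound shows that large values $d_u$ are rare, because the corresponding vectors cannot cluster.
\begin{lemma}\label{cluster}
If $T$ is an integer with $Z^3/Y^2\leq T\leq Z^2$, then $\#\{u\in\UU:d_u\geq T\}\ll\ell^{10}Z^4/T^2$.
\end{lemma}
\begin{proof}
Put $m=\lceil\ell^5Z^2/T\rceil$. For large $N$, we have $m\leq2\ell^5Y^2/Z\leq2\ell^5Z^{-1/3}Y\leq h_1$. Cover $\mathcal R(1)$ by $O(m)$ rectangles with sides $\sqrt{h_1/m}$ and $\sqrt{h_2/m}$. It is enough to show that no rectangle contains $m$ vectors $u\in\UU$ with $d_u\geq T$.

Suppose that $\UU'$ is such a set of $m$ vectors, and pick $u_0\in\UU'$. Take $U=\ell Z^2$, $T'=\lceil T/\ell^2\rceil$, and
\[
\A=\{-z_{u_0}\},\qquad\Y=\{z_u-z_{u_0}:u\in\UU'\}=\{(u-u_0)P:u\in\UU'\}.
\]
These sets are disjoint, and $y\mapsto b\cdot y$ is injective on $\Y$. For large $N$ we have $U\geq h_2$, and \eqref{sizes} gives
\[
\kappa<1,\qquad D_1+D_2\leq2U/m\leq2T/\ell^4,\qquad J\asymp D_1D_2\asymp\ell^2Z^2 .
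\]
Moreover $mT'\geq\ell^3Z^2$ and $M=3T\leq3Z^2$. So Lemma \ref{zero} and Proposition \ref{det} apply.

By \eqref{trunc} and \eqref{link}, every point of $\Y$ has weight at least $T$. On $\Y$ we have $H\ll\sum D_i(h_i/m+1)\ll U/m\leq T/\ell^4$, and on $\A$ we have $H\ll U$. Therefore
\[
T\ll\frac T{\ell^4}+\frac T\ell+\frac{T}{\ell^2Z^2}\big(\ell Z^2+T\ell\big)\ll\frac T\ell ,
\]
which is impossible for large $N$.
\end{proof}

\subsection{Summing over the classes}
\begin{proof}[Proof of Proposition \ref{average}]
We first claim that each class satisfies
\begin{equation}\label{class}
\sum_{u\in\UU}d_u\ll\ell^C\Big(\frac{Z^3}Y+ZY^2\Big)\ll\ell^C\Big(Z^{7/3}+\frac{Z}{q_\lambda(g_2)}\Big).
\end{equation}
The second inequality follows from the definition of $Y$ and from $Z^3/h_1\asymp Zh_2$. For the first, take $T_0$ from Lemma \ref{box}. If $T_0>Z^2$, then $d_u\ll\ell^C\min\{d_u,T_0\}$ by \eqref{each}, and Lemma \ref{box} suffices. If $T_0\leq Z^2$, that lemma bounds the sum of the $d_u<T_0$. For the others, apply Lemma \ref{cluster} with $T=2^jT_0\leq Z^2$, and use \eqref{each} for the values above the last $T$. Their sum is $\ll\ell^CZ^4/T_0\leq\ell^CZY^2$. This proves \eqref{class}.

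It remains to show that $\sum_\lambda1/q_\lambda(g_2)\ll NZ\ell$, where the sum runs over the non-empty classes. Let $0<\eta\leq1/4$ and suppose that $q_\lambda(g_2)\leq\eta^2$. Write $\pm g_2=(s,t)$ with $s\geq0$. Then $s\leq\eta N$ and $|t-\lambda s|\leq\eta Z/N$. This forces $s\geq1$ and $1\leq t\leq3sZ/N$. For given $(s,t)$, the number $\lambda$ lies in an interval of length $2\eta Z/(Ns)$. So it takes at most $1+2\eta N/s\leq3\eta N/s$ values. Summing over $t$ and $s$, we find at most $9\eta^2NZ$ such classes.

Since $q_\lambda(g_2)\gg Z^{-2}$, only $O(\ell)$ dyadic values of $\eta$ occur, and each contributes $O(NZ)$. The classes with $q_\lambda(g_2)>1/16$ contribute $O(N)$. So the sum of \eqref{class} over all classes is $\ll\ell^C(NZ^{7/3}+NZ^2)$.
\end{proof}

\section{Proof of Theorem \ref{Thm2}}\label{proof2}
\begin{proof}[Proof of Theorem \ref{Thm2}]
Let $N$ be large, so that $(2N)^\theta\leq N^{6/7}$. Suppose that $N<n\leq2N$ and that $B_n$ has no $n^\theta$-primitive divisor. Then each of its good prime divisors has $r_\p\leq(2N)^\theta$. By Lemma \ref{small}, those with $r_\p\leq N^{1/2}$ contribute $O(N^{3/2}\ell^C)$ to $d(nP+Q)$. Lemma \ref{siegel} now gives
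\[
\sum_{N^{1/2}<r\leq(2N)^\theta}d(n,r)\gg N^2 .
\]
Apply Proposition \ref{average} to each $Z=2^jN^{1/2}<(2N)^\theta$. The sum of the left side over all $n\in(N,2N]$ is then $\ll N^{1+7\theta/3}\ell^C$. So this interval contains $O(N^{7\theta/3-1}\ell^C)$ exceptions. The exponent is positive, and we sum over dyadic intervals.
\end{proof}
We end with the size of the prime divisors. A good primitive divisor of $B_n$ has $r_\p\geq2n$, and hence norm $\gg n$. Almost every term has a prime divisor of nearly this size.
\begin{corollary}\label{cor}
Let $P,Q\in E(K)$ be linearly independent over $\Z$. There is a constant $C$ such that, for all positive integers $n$ outside a set of density zero, $B_n$ has a prime divisor of norm at least $n/(\log n)^C$.
\end{corollary}
\begin{proof}
Let $\p$ be good, with $\Np\leq X\leq N$. Let $j_0$ be the maximum of $e_\p(nP+Q)$ for $N<n\leq2N$. Proposition \ref{index} gives $j_0\log\Np\ll X^2\ell^C$, where we may assume $C\geq1$.

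For $1\leq j\leq j_0$, the points of $\Z P\oplus\Z Q$ with $e_\p\geq j$ form a subgroup of some finite index $I_j$, and $P$ generates the quotient. This subgroup contains a non-zero point of height $O(I_j)$, by Minkowski's theorem. So $j\log\Np\ll I_j$ by Lemma \ref{siegel}. At most $1+N/I_j$ of the indices $n$ have $e_\p(nP+Q)\geq j$. Therefore
\[
\sum_{N<n\leq2N}e_\p(nP+Q)\log\Np\ll j_0\log\Np+N\sum_{j\leq j_0}\frac1j\ll X^2\ell^C+N\ell .
\]
Take $X=2N/\ell^C$ and sum over the $O(X)$ primes. The total is $o(N^3)$. Each $B_n$ whose prime divisors all have norm at most $X$ contributes $\gg N^2$, so there are $o(N)$ such terms in $(N,2N]$.
\end{proof}

\end{document}
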